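\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\out}{\mathrm{Out}(F_n)}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\wH}{\widetilde H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{A classifying space for the mapping class subgroups of $\out$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
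Horak obtained a spectral sequence converging to the homology of $\out$ from the nerve of the cover of the spine of Outer space by ribbon graph complexes. We show that this nerve is a classifying space for the family of subgroups virtually contained in mapping class groups, and that every simplex stabilizer is a finite extension of a product of mapping class groups. We replace the nerve, of dimension $(2n-1)!/2-1$, by an equivalent complex of dimension $2n-2$, which is optimal for all $n\ge3$. Over $\Q$ this gives an explicit $E^1$ page. We also find nonzero differentials whose length grows linearly with $n$.
\end{abstract}

\maketitle

\section{Introduction}

The stable rational homology of mapping class groups is large~\cite{MW}, while that of $\out$ vanishes in positive degrees~\cite{Gal}. Nevertheless, the homology of $\out$ can be assembled from its mapping class subgroups and their intersections. Fix $n\ge2$. A \emph{marked surface} is a compact orientable surface $\Sigma$ with an identification $\pi_1\Sigma=F_n$, taken up to conjugation and homeomorphism. No orientation is chosen. Its stabilizer in $\out$ is the extended mapping class group $\Mod^\pm(\Sigma)$, with boundary components treated as punctures. Let $\NN_n$ be the simplicial complex whose vertices are the marked surfaces, a set of which spans a simplex when one marked graph can be drawn as a spine in all of them.

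Horak~\cite{Hor} proved that $\NN_n$ is contractible. For each $\out$-module $M$ he deduced a spectral sequence
\begin{equation}\label{E:horak}
E^1_{pq}=\bigoplus_{\sigma}H_q(G_\sigma;M_\sigma)\Rightarrow H_{p+q}(\out;M).
\end{equation}
Here $\sigma$ runs over orbits of $p$-simplices, $G_\sigma$ is the stabilizer, and $M_\sigma$ is $M$ twisted by the orientation of $\sigma$. For $p=0$ the groups $G_\sigma$ are extended mapping class groups. For $p>0$ they are described in~\cite{Hor} as stabilizers of tuples of conjugacy classes. A rose lies in $(2n-1)!/2$ marked surfaces, so this is the number of columns of~\eqref{E:horak}.

In this paper we characterize the spectral sequence by a universal property, express all of its columns through mapping class groups, and find exactly how many columns are needed.

Call a subgroup of $\out$ \emph{virtually geometric} if it has a finite index subgroup fixing a marked surface. A \emph{classifying space} for this family is an $\out$-CW complex in which virtually geometric subgroups have contractible fixed sets and other subgroups have no fixed points.

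A \emph{graph of surfaces} $x$ is a free splitting of $F_n$, possibly trivial, with vertices of two kinds. A \emph{rigid} vertex $v$ has trivial group and valence $l_v\ge4$. A \emph{surface} vertex $v$ carries a compact orientable surface $P_v$, not oriented, whose fundamental group is the vertex group. The edges at $v$ are attached along disjoint intervals of $\partial P_v$. No edge joins a surface vertex to itself. Let $G_x$ be the stabilizer of $x$. Let $\Mod(P_v)$ be the orientation preserving mapping class group in which boundary components meeting an edge are fixed pointwise and the others are treated as punctures. Suppose that the subgraph spanned by the surface vertices has $s$ vertices, $c$ components and chromatic polynomial $\chi_x$. Set
\[
\Mod(x)=\prod_{v\text{ surface}}\Mod(P_v),\qquad r(x)=s-c+\sum_{v\text{ rigid}}(l_v-2).
\]

\begin{theorem*}
Let $n\ge2$.
\begin{enumerate}
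\item The barycentric subdivision of $\NN_n$ is a classifying space for the virtually geometric subgroups of $\out$.

\item Each $G_\sigma$ contains a group $\Mod(x)$ as a normal subgroup of finite index. Moreover, $\NN_n$ is equivariantly homotopy equivalent to a cocompact complex of dimension $2n-2$ whose cell stabilizers $G_e$ have the same form. Thus for every module $M$ there is a spectral sequence converging to $H_*(\out;M)$ whose $E^1$ terms are sums of groups $H_q(G_e;M)$, in the columns $0\le p\le2n-2$.

\item If $M$ is a $\Q[\out]$-module, then from $E^2$ onward \eqref{E:horak} agrees with a spectral sequence
\[
E^1_{pq}=\bigoplus_{r(x)=p}H_q(G_x;V_x\otimes M)\Rightarrow H_{p+q}(\out;M).
\]
The sum is over orbits of graphs of surfaces, and $V_x$ is a representation of the finite group $G_x/\Mod(x)$, with
\begin{equation}\label{E:dim}
\dim V_x=2^s\,|\chi_x(1/2)|\prod_{v\text{ rigid}}\frac{(l_v-3)\,(l_v-2)!}{2}.
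\end{equation}
The column $p=0$ is $\bigoplus_\Sigma H_q(\Mod^\pm(\Sigma);M)$. We have $E^1_{pq}=0$ unless $p+q\le2n-3$ or $(p,q)=(2n-2,0)$.

\item For every $n\ge3$ there are $\Q[\out]$-modules with $E^2_{2n-2,0}\ne0$ and with $E^\infty_{2n-3,0}\ne0$. For the trivial module $\Q$, we have $\dim E^2_{2n-2,0}\ge n^{n/3-o(n)}$, and $d^{4j+1}\ne0$ whenever $j\ge1$ and $n\ge12j+4$.
\end{enumerate}
\end{theorem*}

By (1), every $\out$-CW complex with virtually geometric stabilizers maps equivariantly to $\NN_n$, uniquely up to homotopy. So its spectral sequence maps canonically, from $E^2$ on, to the one in (2). For $n\ge3$, part (4) then shows that the least dimension of a classifying space for the family is exactly $2n-2$. It also shows that giving up universality saves only one dimension: a contractible complex with virtually geometric stabilizers has dimension at least $2n-3$, the dimension of the spine of Outer space~\cite{CV}. For $M=\Q$ the spectral sequence degenerates at a page between $n/3-O(1)$ and $2n-1$. We do not determine the exact page.

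Contractibility of fixed sets is known for finite groups acting on the spine~\cite{KV}. Hensel, Osajda and Przytycki~\cite{HOP} showed that fixed sets of arbitrary subgroups in arc and sphere complexes are empty or contractible. Our Proposition~\ref{P:surgery} is a version of their results for infinite groups and several surfaces at once. Its proof combines Hatcher's surgery~\cite{Hat}, in the form used in~\cite{HOP}, with the uncrossing argument of Dunwoody and Kr\"on~\cite{Kro}. Up to finite index, stabilizers of conjugacy classes can also be described by JSJ theory~\cite{GL}. We need an exact description along a free splitting, and obtain it from an analogue of the PQ-trees of~\cite{BL}. The number $2n-2$ occurs in~\cite{GHS} for a different family, the virtually cyclic subgroups of a congruence subgroup of $\out$.

Section 2 describes graphs and surfaces by subsets of $\partial F_n$, and Section 3 contains the surgery argument. Part (1) is proved in Section 4, parts (2) and (3) in Sections 5 and 6, and part (4) in Sections 7 and 8.

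\section{Cuts and surfaces}

Write $F=F_n$, $G=\out$ and $\NN=\NN_n$. We identify $F$ with the inner automorphisms, and let $\Aut(F)$ act on the Cantor set $\partial F$.

A \emph{cut} is a nonempty proper clopen subset $A\subset\partial F$. Its \emph{sides} are $A$ and the complement $A^*$. It \emph{splits} a set if both sides meet that set. Cuts $A,B$ \emph{cross} if the four \emph{corners} $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ are nonempty. Otherwise they are \emph{nested}. The group $F$ acts freely on cuts.

Fix the universal cover of a trivalent marked graph. Each of its edges defines a pair of complementary cuts. Let $\|A\|$ be the number of edges crossing $A$. If $\|A\|=0$ then $A$ comes from an edge. Otherwise the crossing edges form a finite subtree, and $A$ is a union of branches hanging off that subtree. Cuts whose subtrees are far apart are nested. Hence:
\begin{itemize}
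\item[(C1)] only finitely many $F$-translates of one cut cross another;
\item[(C2)] for each $k$, the cuts with $\|A\|\le k$ form finitely many $F$-orbits.
\end{itemize}

\begin{lemma}[\cite{Kro}]\label{L:corner}
Let $A_1,A_2$ be opposite corners of crossing cuts $A,B$. Any cut $C$ crosses at most as many of $A_1,A_2$ as it does of $A,B$.
\end{lemma}

\begin{proof}
If $C$ crosses both corners, then it splits both sides of $A$ and of $B$, so it crosses both. If $C$ is nested with $A$ and $B$, then a side of $C$ lies in a side of $A$, and a side of $C$ lies in a side of $B$. Since $A$ and $B$ cross, it is the same side of $C$ both times. That side lies in a corner, so $C$ crosses no corner.
\end{proof}

A \emph{system} is an $F$-invariant set $S$ of pairwise nested cuts, closed under complements. By the structure tree construction~\cite{DD}, systems are the same as free splittings: $S$ is the set of oriented edges of a minimal $F$-tree $T_S$ with trivial edge stabilizers and no bivalent vertices. The graph $\Lambda_S=T_S/F$ has at most $3n-3$ edges. Marked graphs are the systems for which every vertex stabilizer $F_v$ is trivial.

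The \emph{legs} at a vertex $v$ of $T_S$ are the cuts given by the edges pointing away from $v$. They partition $\partial F\setminus\partial F_v$. Let $\langle S\rangle$ be the Boolean algebra generated by $S$. Its members split none of the sets $\partial F_v$. A cut $A\notin S$ that is nested with $S$ is \emph{located} at a unique vertex $v$, in the sense that it splits no leg at $v$. By compactness, $A\in\langle S\rangle$ if and only if one of its sides is a finite union of legs at $v$.

An oriented marked surface $\Sigma$ gives a cyclic order on $\partial F$. An \emph{interval} of $\Sigma$ is a cut that is an interval for this order. Intervals correspond to arcs joining distinct boundary lines of the universal cover. A system is \emph{drawn in} $\Sigma$ if it consists of intervals, that is, if it is dual to a family of disjoint arcs in $\Sigma$. For a marked graph, this says that the graph is a spine of $\Sigma$. We write $\A(\sigma)$ for the set of common intervals of a set $\sigma$ of marked surfaces. We write $\NN(S)$ for the full subcomplex of $\NN$ on the surfaces in which $S$ is drawn.

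Cutting along the arcs gives a \emph{piece} at each vertex $v$ of $T_S$. This is a compact surface $P$ with $\pi_1P=F_v$, together with disjoint segments in $\partial\widetilde P$ labelled equivariantly by the legs at $v$. If $F_v=1$, an oriented piece is just a cyclic order on the legs. Conversely, oriented pieces can always be glued. Thus:
\begin{itemize}
\item[(G)] oriented marked surfaces in which $S$ is drawn correspond bijectively to $F$-equivariant choices of an oriented piece at each vertex of $T_S$.
\end{itemize}
We also use the Dehn--Nielsen--Baer theorem: an isomorphism between nonabelian fundamental groups of compact surfaces that matches the peripheral subgroups is induced by a homeomorphism. See~\cite{FM} for this and other standard facts about surfaces.

Finally, we need a lemma on posets.

\begin{lemma*}[Relation Lemma {\cite[\S1]{Qui}}]
Let $X,Y$ be posets and let $Z\subset X\times Y$ be closed downward. If the fibres of $Z$ over all elements of $X$ and of $Y$ are contractible, then both projections of $Z$ are homotopy equivalences.
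\end{lemma*}

If a group acts and the hypothesis holds for the fixed posets of every subgroup, then the projections are equivariant homotopy equivalences, by the equivariant Whitehead theorem.

\section{Invariant systems}

Fix a subgroup $H\le G$, with preimage $\wH$ in $\Aut(F)$. In this section and the next, ``invariant'' refers to these groups. A marked surface is \emph{periodic} if its $H$-orbit is finite. A cut, or a finite tuple of cuts, is \emph{periodic} if its $\wH$-orbit is a finite union of $F$-orbits. Equivalently, its stabilizer maps onto a finite index subgroup of $H$. So if the stabilizer of a periodic cut permutes a finite set of cuts, then these cuts form a periodic tuple.

An invariant system consists of periodic cuts. We call it \emph{full} if $\langle S\rangle$ contains every periodic cut. Periodicity and fullness are preserved when we pass to a finite index subgroup of $H$. For $H=1$, the full systems are the marked graphs.

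Let $\sigma$ be an invariant simplex of $\NN$ or the empty set. Let $\C_\sigma$ be the set of periodic cuts in $\A(\sigma)$, so that $\C_\emptyset$ is the set of all periodic cuts.

\begin{lemma}\label{L:generate}
The corners of two crossing members of $\C_\sigma$ lie in $\C_\sigma$. Every periodic cut is a finite union of members of $\C_\sigma$.
\end{lemma}

\begin{proof}
Let $A,B\in\C_\sigma$ cross. By (C1), only finitely many $\wH$-translates of $B$ cross $A$. The stabilizer of $A$ permutes the corners they form with $A$, so these corners are periodic. Corners of crossing intervals are intervals.

For the second statement we may assume $\sigma\ne\emptyset$. Then $\A(\sigma)$ contains a marked graph, so any cut $A$ is a finite union of members of $\A(\sigma)$. If two members of $\A(\sigma)$ inside $A$ intersect, their union is again in $\A(\sigma)$. So the maximal members of $\A(\sigma)$ inside $A$ form a finite partition of $A$. The stabilizer of $A$ permutes them, so they are periodic if $A$ is.
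\end{proof}

\begin{proposition}\label{P:surgery}
Let $S_0\subset\C_\sigma$ be an invariant system. The poset $Y_\sigma(S_0)$ of full systems $S$ with $S_0\subset S\subset\C_\sigma$ is contractible.
\end{proposition}

\begin{proof}
\emph{The poset is nonempty.} Let $S$ be a maximal invariant system with $S_0\subset S\subset\C_\sigma$, and suppose it is not full. By Lemma~\ref{L:generate} there is a cut $A\in\C_\sigma\setminus\langle S\rangle$. Choose one that crosses the fewest members of $S$. If $A$ crossed $B\in S$, then $A\cap B$ and $A\cap B^*$ would cross fewer by Lemma~\ref{L:corner}, and one of them would lie outside $\langle S\rangle$. So the invariant set $\mathcal U$ of cuts in $\C_\sigma\setminus\langle S\rangle$ that are nested with $S$ is nonempty. If $A,B\in\mathcal U$ cross, then each side of $A$ and of $B$ contains a corner outside $\langle S\rangle$. Hence two opposite corners $A_1,A_2$ lie in $\mathcal U$.

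For a periodic cut $A$, let $\nu(A)$ be the mean of $\|\cdot\|$ over the $F$-orbits in $\wH A$. Averaging Lemma~\ref{L:corner} over a finite quotient of $H$ gives
\[
\nu(A_1)+\nu(A_2)\le\nu(A)+\nu(B).
\]
By (C2), $\nu$ attains a minimum on $\mathcal U$, and the set $\mathcal M$ of minimizers consists of finitely many $F$-orbits. Choose $A\in\mathcal M$ crossing the fewest members of $\mathcal M$, say $k$. If $A$ crossed a translate $B$ of itself, the corners $A_1,A_2$ would lie in $\mathcal M$. By Lemma~\ref{L:corner} they would have fewer than $2k$ crossings with $\mathcal M$ in total, since $A$ crosses $B$ but neither corner. This is impossible. So the orbits of $A$ and $A^*$ can be added to $S$, contrary to maximality.

\emph{The poset is contractible.} Write $Y=Y_\sigma(S_0)$ and fix $S_1\in Y$. Let $\D\subset\C_\sigma$ be a finite union of $\wH$-orbits, closed under complements. Let $Y(\D)$ consist of the members of $Y$ contained in $\D$. It suffices to show that $Y(\D)\to Y$ is null-homotopic. If no member of $\D$ crosses a member of $S_1$, use $S\subset S\cup S_1\supset S_1$.

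Otherwise, for $A\in\D$ let $\B(A)$ be the finite set of $B\in S_1$ such that $A$ is minimal under inclusion among the members of $\D$ crossing $B$. By (C1) we can choose $A$ with $\B(A)\ne\emptyset$. The cuts in $\B(A)$ divide $A$ into finitely many nonempty \emph{parts}. These are periodic. They also lie in $\A(\sigma)$, because an interval crossing the interval $A$ meets it in an initial or final segment. We observe:
\begin{itemize}
\item[($*$)] a cut $C\subset A$ that is nested with $\B(A)$ lies in a single part.
\end{itemize}
Indeed, each $B\in\B(A)$ splits $A^*\subset C^*$, so it cannot split $C$.

By ($*$), a member of $S_1$ nested with $A$ is nested with all the parts. So is each member of $\B(A)$. Hence every part crosses fewer members of $S_1$ than $A$ does. By the minimality of $A$, ($*$) also applies to each $C\in\D$ with $C\subsetneq A$. Hence a member of $\D$ nested with $A$ is nested with all the parts.

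We claim that if a translate $A'$ of $A$ is nested with $A$, then the parts of $A$ and $A'$ are nested. This is clear if $A$ and $A'$ are equal or disjoint, and it follows from ($*$) if one contains the other. In the remaining case $A'^*$ lies in a part $Q_0$ of $A$, and $A^*$ lies in a part $Q_0'$ of $A'$. Let $Q\ne Q_0$ and $Q'\ne Q_0'$ be other parts of $A$ and $A'$. Choose $B\in\B(A)$ containing $Q$ and missing $Q_0$, and $B'\in\B(A')$ containing $Q'$ and missing $Q_0'$. Then $B'$ splits $B^*\supset A'^*$, and $B$ splits $B'^*\supset A^*$. Since $B$ and $B'$ are nested, $B\cap B'=\emptyset$, and so $Q\cap Q'=\emptyset$. It follows that the complements of $Q_0$ and $Q_0'$ are disjoint. Every part of $A$ has a side in the first complement, and every part of $A'$ has a side in the second. This proves the claim.

Form $\D'$ from $\D$ by replacing the orbits of $A$ and $A^*$ with the orbits of the parts and their complements. For $S\in Y(\D)$, form $S'$ in the same way if $A\in S$, and put $S'=S$ otherwise. We have shown that $S\cup S'$ is a system. The system $S'$ is full because $A$ is the union of its parts. It contains $S_0$ because $A\notin S_1$. The map $S\mapsto S'$ preserves order, so $S\subset S\cup S'\supset S'$ deforms $Y(\D)$ into $Y(\D')$. Each such step replaces an orbit by finitely many orbits having fewer crossings with $S_1$. So the process ends in the case already treated.
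\end{proof}

\section{Fixed sets in $\NN_n$}

Assume now that $H$ is virtually geometric, so that a periodic surface exists. We first describe all periodic surfaces in which a given full system is drawn.

Suppose $S$ is drawn in $\Sigma$, and let $P$ be the piece at a vertex $v$ with $F_v\ne1$. A \emph{row} is the set $L$ of legs on one boundary line of $\widetilde P$, when this set is nonempty. Its stabilizer in $F$ is an infinite cyclic group $\langle b\rangle$. An order on $L$ is \emph{admissible} if it is $b$-invariant, has order type $\Z$, and satisfies $e<be$. The order along the line is admissible.

A \emph{modification} of $\Sigma$ is a surface obtained through (G) by changing, $F$-equivariantly, any of the following: the cyclic orders at vertices with $F_v=1$, the orientations of the other pieces, and the admissible orders on the rows.

\begin{lemma}\label{L:modify}
Let $S$ be a full system drawn in a periodic surface $\Sigma$.
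\begin{itemize}
\item[(a)] Two legs at a vertex with $F_v\ne1$ lie in the same row if and only if they form a periodic pair.
\item[(b)] The periodic surfaces in which $S$ is drawn are exactly the modifications of~$\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a finite index subgroup, so that $H$ fixes $\Sigma$ with an orientation and fixes every $F$-orbit in $S$. An element of $\wH$ fixing a leg preserves the order of its row, so it fixes every leg of that row. Thus legs in one row form periodic pairs.

Conversely, let $e,e'$ be a periodic pair of legs at $v$ in different rows. The interval that begins with $e$ and stops just before $e'$ is periodic. It contains exactly one endpoint of the boundary line carrying $e$, so it splits $\partial F_v$. This contradicts fullness and proves (a).

The first paragraph also shows that on each row, every element of $\wH$ agrees with an element of $F$. The same holds on the legs at a vertex with $F_v=1$. So $H$ fixes every modification of $\Sigma$.

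Now let $S$ be drawn in another periodic surface $\Sigma'$. We may assume that $H$ fixes $\Sigma'$. Let $P,P'$ be the pieces of $\Sigma,\Sigma'$ at a vertex with $F_v\ne1$. By (a) they have the same rows. If $F_v\cong\Z$, both are annuli, so they differ only in orientation and in the orders of the rows. Otherwise a boundary line is determined by its stabilizer, and by the Dehn--Nielsen--Baer theorem it suffices to show that $P$ and $P'$ have the same peripheral subgroups. The stabilizers of rows are peripheral in both.

Suppose that a boundary component $\beta$ of $P$ carries no leg and is not peripheral in $P'$. Give $P$ a hyperbolic metric with geodesic boundary. Let $\gamma\subset P$ be the union of the geodesics representing the boundary curves of $P'$. Every essential arc from $\beta$ to itself meets $\gamma$. For otherwise a lift of the arc would give a nontrivial clopen partition of $\partial F_v$ that splits no pair of endpoints of a boundary line of $\widetilde P'$. This is impossible, since identifying these pairs turns $\partial F_v$ into a circle.

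So the component of $P\setminus\gamma$ containing $\beta$ is a collar. Hence $\beta$ is, up to isotopy, a boundary curve of a non-annular component $U$ of the subsurface filled by $\gamma$. The group $H$ acts on $P$ by mapping classes preserving the curves of $\gamma$, and a filling finite set of curves has finite stabilizer modulo boundary twists. Therefore an essential arc in $U$ from $\beta$ to itself has finite $H$-orbit. Since $\beta\subset\partial\Sigma$, a lift of this arc gives a periodic cut splitting $\partial F_v$, contrary to fullness. Exchanging $P$ and $P'$ completes the proof.
\end{proof}

\begin{lemma}\label{L:exists}
Every full system is drawn in a periodic surface.
\end{lemma}

\begin{proof}
Pass to a finite index subgroup fixing a surface $\Sigma_0$. By Proposition~\ref{P:surgery}, the poset of all full systems is connected and contains a system drawn in $\Sigma_0$. The conclusion of the lemma passes to subsystems. So it suffices to prove it for a full system $S'$ containing a full system $S$ that is drawn in a periodic surface $\Sigma$.

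A cut in $S'\setminus S$ is located at a vertex $v$ of $T_S$, and one of its sides is a finite union of legs at $v$. If $F_v=1$, these cuts describe a finite tree whose leaves are the legs. A planar embedding of this tree gives a cyclic order in which they are all intervals.

If $F_v\ne1$, each of the finite sets of legs is a periodic tuple, so it lies in one row $L$ by Lemma~\ref{L:modify}(a). These subsets of $L$ have bounded size, and any two are disjoint or comparable. The maximal ones, together with the remaining single legs, partition $L$ into blocks that $\langle b\rangle$ permutes freely. Order one block from each orbit so that the given subsets of it are consecutive. List these blocks in succession and repeat periodically. This is an admissible order.

The system $S'$ is drawn in the resulting modification of $\Sigma$, which is periodic.
\end{proof}

\begin{lemma}\label{L:alcove}
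If $S$ is full, then the fixed set $\NN(S)^H$ is contractible.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:modify} and~\ref{L:exists}, the rows are determined by $S$ and $H$, and $\wH$ permutes them. For a row $L$ with stabilizer $\langle b\rangle$, consider the affine space
\[
\EE_L=\{f:L\to\R\mid f(be)=f(e)+1\}/\text{constants}.
\]
(Replacing $b$ by $b^{-1}$ replaces $f$ by $-f$.) The hyperplanes $f(e)=f(e')$ form an affine braid arrangement, which triangulates $\EE_L$. Its maximal simplices correspond to the admissible orders: each consists of the functions that are weakly increasing for that order.

Let $\EE$ be the product of the $\EE_L$ over the $F$-orbits of rows. The group $H$ acts affinely on $\EE$, through a finite group by the proof of Lemma~\ref{L:modify}. Each periodic vertex $\Sigma$ of $\NN(S)$ determines a maximal cell $\Delta(\Sigma)$ of $\EE$. By Lemma~\ref{L:modify}(b), this equivariant assignment is onto and finite-to-one. We claim that a finite set $\sigma$ of periodic vertices is a simplex if and only if $\bigcap_{\Sigma\in\sigma}\Delta(\Sigma)\ne\emptyset$.

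If the intersection is nonempty, it contains a vertex of $\EE$. On each row, this vertex is given by an integer-valued function. The level sets of these functions give common intervals of $\sigma$. Add them to $S$. Each row now consists of one $\langle b\rangle$-orbit, so all members of $\sigma$ have the same piece at every vertex with $F_v\ne1$. Cutting these pieces into disks gives a common marked graph.

Conversely, let $\sigma$ be a simplex and $L$ a row. Some $A\in\A(\sigma)$ contains $b^{+\infty}$ and not $b^{-\infty}$. If $A$ splits a leg $e\in L$, then it crosses $e$, and we replace it by the corner $A\cap e^*$. By (C1), after finitely many steps $A$ splits no leg of $L$. The legs of $L$ inside $A$ then form a nonempty proper final segment for every $\Sigma\in\sigma$. So $f(e)=\max\{k\mid b^{-k}e\subset A\}$ is weakly increasing for all of them. This proves the claim.

Invariant simplices of $\NN(S)$ have periodic vertices. Relate such a simplex $\sigma$ to each invariant cell of $\EE$ contained in $\bigcap_{\Sigma\in\sigma}\Delta(\Sigma)$. By the claim, every fibre of this relation has a greatest element. The Relation Lemma gives $\NN(S)^H\simeq\EE^H$, and $\EE^H$ is a nonempty affine space.
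\end{proof}

\begin{theorem}\label{T:fixed}
If $H$ is virtually geometric and preserves a system $S_0$, then $\NN(S_0)^H$ is contractible.
\end{theorem}

\begin{proof}
Relate an invariant simplex $\sigma$ of $\NN(S_0)$ to $S\in Y_\emptyset(S_0)$ when $S\subset\A(\sigma)$. The fibre over $\sigma$ is $Y_\sigma(S_0)$, and the fibre over $S$ realizes $\NN(S)^H$. Both are contractible, by Proposition~\ref{P:surgery} and Lemma~\ref{L:alcove}. So $\NN(S_0)^H\simeq Y_\emptyset(S_0)$, which is contractible.
\end{proof}

A subgroup fixing a point of $\NN$ preserves a finite set of surfaces, so it is virtually geometric. Thus the case $S_0=\emptyset$ proves part (1) of the main theorem. We will also use the nonemptiness in Theorem~\ref{T:fixed}.

\begin{corollary}\label{C:drawn}
If a virtually geometric subgroup preserves a system $S$, then a finite index subgroup of it fixes an oriented surface in which $S$ is drawn.
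\end{corollary}

\section{Simplex stabilizers}

Let $\sigma$ be a simplex of $\NN$, and let $\Gamma$ be a maximal marked graph drawn in all its members. Each member gives cyclic orders at the vertices of $\Gamma$, up to simultaneous reversal. By maximality, at a vertex of valence $l$ no set of $k$ legs with $2\le k\le l-2$ is consecutive for every member of $\sigma$. Call an edge \emph{flexible} if both of its endpoints are trivalent and the pair of cyclic orders there is the same for all members of $\sigma$, up to simultaneous reversal.

\begin{lemma}\label{L:flex}
An edge of $\Gamma$ is flexible if and only if its lifts are crossed by members of $\A(\sigma)$.
\end{lemma}

\begin{proof}
Around a flexible edge, the four branches occur in a common order $B_1,B_2,B_3,B_4$ up to reversal, where $B_1\cup B_2$ is a side of the edge. Then $B_2\cup B_3\in\A(\sigma)$ crosses the edge.

Conversely, let $A\in\A(\sigma)$ cross an edge with sides $B,B^*$. Let $B^*,B_1,\dots,B_m$ be the legs at one endpoint. In each surface of $\sigma$, the set $A\cap B$ is an initial or final segment of $B$. So $A$ splits at most one $B_i$. After possibly replacing $A$ by $A^*$, the set $I$ of those $B_i$ contained in $A$ has $1\le|I|\le m-1$. Both $I$ and $I\cup\{B^*\}$ are consecutive in every surface. Maximality forces $m=2$.

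The cyclic order at this endpoint is then determined by whether $A\cap B$ is initial or final in $B$. The same holds at the other endpoint. Since $A\cap B$ is initial in $B$ exactly when $A\cap B^*$ is final in $B^*$, the edge is flexible.
\end{proof}

By maximality, a member of $\A(\sigma)$ nested with $\Gamma$ belongs to $\Gamma$. So collapsing the flexible edges gives the system
\[
S(\sigma)=\{A\in\A(\sigma)\mid A\text{ crosses no member of }\A(\sigma)\},
\]
which does not depend on $\Gamma$. It has two kinds of vertices. At a vertex of $\Gamma$ of valence at least $4$, the members of $\sigma$ do not all have the same piece, and we declare the vertex rigid. Every other vertex comes from trivalent vertices connected by flexible edges, and there all members of $\sigma$ have the same piece. There is no loop at such a vertex, since a loop would be flexible. We have obtained a canonical graph of surfaces $x(\sigma)$. It determines $\A(\sigma)$, which consists of $S(\sigma)$ and the intervals of the pieces at the surface vertices.

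Conversely, let $x$ be a graph of surfaces with underlying system $S_x$. Let $\sigma_x$ be the set of marked surfaces in which $S_x$ is drawn with the given pieces at the surface vertices. Choosing trivalent spines for the pieces shows that $\sigma_x$ is a simplex. By (G), all cyclic orders occur at the rigid vertices, and different pieces can be oriented independently. Hence $x(\sigma_x)=x$.

Put $\bar\sigma=\sigma_{x(\sigma)}$. Then $\sigma\subset\bar\sigma$ and $\A(\bar\sigma)=\A(\sigma)$. If $\tau\subset\sigma$, a maximal graph for $\sigma$ extends to one for $\tau$, and flexible edges remain flexible. So $\bar\tau\subset\bar\sigma$. Let $\PP$ be the set of graphs of surfaces, ordered by inclusion of the simplices $\sigma_x$. The closure operator $\sigma\mapsto\bar\sigma$ gives the following.

\begin{proposition}\label{P:retract}
The complex $\NN$ deformation retracts $G$-equivariantly onto the realization of $\PP$. Under this retraction, $\NN(S)$ retracts onto the downward closed subposet $\PP(S)=\{x\mid S\subset\A(\sigma_x)\}$.
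\end{proposition}

\begin{theorem}\label{T:stab}
Let $\sigma$ be a simplex and $x=x(\sigma)$. Then $\Mod(x)\le G_\sigma\le G_x$, and $\Mod(x)$ fixes $\sigma_x$ pointwise. The group $\Mod(x)$ is the kernel of the action of $G_x$ on the finite set consisting of the oriented edges of $\Lambda_{S_x}$ and the orientations of the surfaces $P_v$.
\end{theorem}

\begin{proof}
Since $x(\sigma)$ is canonical, $G_\sigma\le G_x$. By (G), the kernel fixes every member $\Sigma$ of $\sigma_x$ together with its orientation. So the kernel is the group of orientation preserving mapping classes of $\Sigma$ that fix each arc dual to $S_x$, with its sides. Cutting along the arcs identifies this group with the product of the mapping class groups of the pieces relative to the arcs. This product is $\Mod(x)$, as the pieces at rigid vertices are disks.
\end{proof}

\section{Equivariant homology}

The realization of $\PP$ is built by attaching cones on the finite posets $\PP_{<x}$. We now replace these by smaller complexes. The factors at rigid vertices below are related to the spaces of circular split networks of~\cite{DP}. The empty set has dimension $-1$ and reduced homology $\Q$ in that degree.

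\begin{proposition}\label{P:link}
The poset $\PP_{<x}$ is $G_x$-homotopy equivalent to a finite complex $L_x$ of dimension $r(x)-1$ on which $\Mod(x)$ acts trivially. Its reduced rational homology $V_x$ is concentrated in degree $r(x)-1$, and has dimension~\eqref{E:dim}.
\end{proposition}

\begin{proof}
We list the conditions that can be imposed on a surface in $\sigma_x$. For a rigid vertex $v$, let $K_v$ be the following poset. It contains the trees without bivalent vertices whose leaves are the legs at $v$, ordered so that collapsing an edge goes down. It also contains the \emph{dihedral orders} on the legs, meaning cyclic orders up to reversal. Each dihedral order lies above the trees that are planar for it.

The choices of orientations of the $P_v$ form an affine space $\mathbb F_2^s$. Each edge between surface vertices $u,v$ gives two hyperplanes, $y_u-y_v=0$ and $y_u-y_v=1$. Let $K_0$ be the poset of nonempty intersections of these hyperplanes, including the whole space, under reverse inclusion.

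Let $L_x$ be the product $K_0\times\prod_vK_v$ with its least element $\hat0$ removed. Its realization is the join of the posets $K_0\setminus\hat0$ and $K_v\setminus\hat0$. These have dimensions $s-c-1$ and $l_v-3$, so $\dim L_x=r(x)-1$.

The poset $D_x$ of faces $\tau\subset\sigma_x$ with $\bar\tau\ne\sigma_x$ retracts equivariantly onto $\PP_{<x}$. Relate $\tau\in D_x$ to $\lambda\in L_x$ when every member of $\tau$ satisfies all the conditions in $\lambda$. By (G), some surface satisfies $\lambda$. The surfaces that do have a common interval outside $\A(\sigma_x)$, either located at a rigid vertex or supplied by Lemma~\ref{L:flex}. So they form the greatest element of the fibre over $\lambda$.

For $\tau\in D_x$, define $\lambda_\tau$ as follows. In $K_0$, take the greatest condition that $\tau$ satisfies. In $K_v$, take the common dihedral order of $\tau$ if there is one. If there is none, take the tree formed by those common intervals at $v$ that cross no other common interval at $v$.

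Suppose $\lambda_\tau=\hat0$. At a rigid vertex, consider a maximal tree that is planar for all of $\tau$. By Lemma~\ref{L:flex} all its interior edges are flexible. If it had any, there would be a common dihedral order. So it has none. Also, no edge between surface vertices is flexible for $\tau$. Thus $x(\tau)=x$, a contradiction.

So $\lambda_\tau$ lies in the fibre over $\tau$. Every $\lambda$ in that fibre has a least upper bound with $\lambda_\tau$ there, and $\lambda\le\lambda\vee\lambda_\tau\ge\lambda_\tau$ contracts the fibre. The contractions of both kinds of fibre are canonical, so they restrict to fixed sets. The Relation Lemma gives the equivariant equivalence.

It remains to compute the homology of the factors. Number the legs at $v$ as $1,\dots,l$. The complex of trees with $l$ leaves and at least one interior edge has dimension $l-4$, and is homotopy equivalent to a wedge of $(l-2)!$ spheres of that dimension~\cite{Vog}. Each of the $(l-1)!/2$ dihedral orders cones off an $(l-4)$-sphere, dual to the boundary of an associahedron. Consider the $(l-2)!$ trivalent trees in which every interior vertex lies on the path from $1$ to $l$. The sphere of an order $(1,\pi,l)$ contains exactly one of them, namely the one whose remaining leaves occur along the path in the order $\pi$. So these spheres form a basis of the homology. Hence $K_v\setminus\hat0$ has reduced homology only in degree $l-3$, of dimension
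\[
(l-1)!/2-(l-2)!=(l-3)(l-2)!/2.
\]

The intersection poset $K_0$ is a geometric semilattice, so $K_0\setminus\hat0$ has reduced homology only in its top degree~\cite{WW}. The dimension of that homology is $|\sum_{z\in K_0}\mu(\hat0,z)|$. An element $z$ is a partition $\pi$ of the surface vertices into connected blocks, together with one of $2^{s-|\pi|}$ choices of relative orientations. The interval below $z$ is the interval below $\pi$ in the lattice of such partitions. Whitney's formula $\chi_x(t)=\sum_\pi\mu(\hat0,\pi)t^{|\pi|}$ shows that the sum is $2^s\chi_x(1/2)$.
\end{proof}

\begin{lemma}\label{L:range}
We have $r(x)\le2n-2-c$. For every $\Q[G_x]$-module $N$, the group $H_q(G_x;N)$ vanishes if $r(x)+q>2n-2-c$.
\end{lemma}

\begin{proof}
For a vertex $v$ of $\Lambda_{S_x}$ of valence $l_v$, put $m_v=2\operatorname{rank}F_v-2+l_v\ge1$. Then $\sum m_v=2n-2$. So $r(x)+d=2n-2-c$, where $d$ is the sum of $m_v-1$ over the surface vertices.

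By Proposition~\ref{P:surgery} with $H=1$, the marked graphs that contain $S_x$ and are drawn in all of $\sigma_x$ form a contractible poset. The group $G_x$ acts on it with finite stabilizers. Such a graph has one vertex over each rigid vertex, and between $1$ and $m_v$ vertices over each surface vertex. So the poset has dimension at most $d$.
\end{proof}

\begin{proof}[Proof of part (2) of the main theorem]
The first assertion is Theorem~\ref{T:stab}. The poset $\PP$ has finitely many $G$-orbits. Add them in order of increasing $|\sigma_x|$. Each step attaches $G\times_{G_x}\operatorname{Cone}(\PP_{<x})$. By Proposition~\ref{P:link} and equivariant cellular approximation, we may instead attach $G\times_{G_x}\operatorname{Cone}(L_x)$ along a cellular map, without changing the equivariant homotopy type. The new cells have dimension at most $r(x)\le2n-2$. Their stabilizers lie between $\Mod(x)$ and $G_x$. The spectral sequence is that of~\cite[VII.7]{Bro}.
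\end{proof}

\begin{proof}[Proof of part (3) of the main theorem]
Let $C=\bigoplus_{x\in\PP}V_x$, with $V_x$ in degree $r(x)$, and put $C_{<x}=\bigoplus_{y<x}V_y$. We construct an equivariant differential on $C$ and an equivariant chain map $\varphi:C\to C_*(\PP;\Q)$. They will satisfy $\partial V_x\subset C_{<x}$ and $\varphi V_x\subset C_*(\PP_{\le x})$, and each map $V_x\to C_*(\PP_{\le x},\PP_{<x})$ will be a homology isomorphism.

We have $r(x)=0$ exactly when $x$ is a single marked surface. In that case send $1\in V_x=\Q$ to the vertex $x$. For general $x$, the map $\varphi:C_{<x}\to C_*(\PP_{<x})$ is a homology isomorphism by induction. The group $G_x$ acts on both sides through the finite group $G_x/\Mod(x)$. By Maschke's theorem we can choose, linearly and equivariantly, a cycle $\partial z\in C_{<x}$ representing each $z\in V_x$. Let $\varphi(z)$ be the cone on $\varphi(\partial z)$ with apex $x$, and extend over the orbit of $x$.

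Filter both complexes by $|\sigma_x|$. These filtrations are finite and split equivariantly in each degree. On the quotients, $\varphi$ is an equivariant chain homotopy equivalence, again by Maschke's theorem. Hence so is $\varphi$. The same argument applies to the barycentric subdivision map of $C_*(\NN;\Q)$. By Proposition~\ref{P:retract}, $C$ and $C_*(\NN;\Q)$ are therefore chain homotopy equivalent over $\Q[G]$. So the spectral sequence with $E^1_{pq}=H_q(G;C_p\otimes M)$ agrees with~\eqref{E:horak} from $E^2$ on.

Shapiro's lemma gives the stated $E^1$ terms. The vanishing follows from Lemma~\ref{L:range}, because $c=0$ implies $r(x)=2n-2$.
\end{proof}

The same proof shows that the subcomplex $C(S)=\bigoplus_{x\in\PP(S)}V_x$ is chain homotopy equivalent to $C_*(\NN(S);\Q)$ over the stabilizer $G_S$ of a system $S$.

\begin{example}
For $n=2$ there are five orbits of graphs of surfaces, and each $V_x$ has dimension one. The one-holed torus and the pair of pants have $r=0$. Two disks joined by three edges, and two annuli joined by one edge, have $r=1$. The rose has $r=2$. The alternating sum of the Euler characteristics of the stabilizers is
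\[
\left(-\tfrac1{24}+\tfrac1{12}\right)-\left(\tfrac1{12}+\tfrac18\right)+\tfrac18=-\tfrac1{24}=\chi(\mathrm{GL}_2(\Z)).
\]
\end{example}

\section{Analysis of $E^2$}

We recall the structure of the stabilizer of a free splitting; see~\cite{Lev,CHKV}. The subgroup of $G_S$ acting trivially on $\Lambda_S$ is a product with one factor for each vertex. Choose representatives $e_1,\dots,e_l$ for the $F_v$-orbits of legs at $v$. If $F_v\cong\Z$, the factor is $(\Z^l/\Z)\rtimes\Z/2$. Here $\Z^l$ shifts the $l$ orbits of legs, the diagonal $\Z$ is inner, and $\Z/2$ inverts $F_v$. If $F_v$ is nonabelian, the factor is the group of tuples $(\phi_1,\dots,\phi_l)$ of automorphisms of $F_v$ with a common outer class. Here $\phi_i$ is the restriction of the lift that fixes $e_i$.

The splittings in the next lemma are those underlying the generalized Morita classes~\cite{CHKV}. The model in its proof is of the type used for virtually cyclic families in~\cite{LW}.

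\begin{lemma}\label{L:tori}
Suppose that all vertex groups of $S$ are infinite cyclic and that all valences $l_v$ in $\Lambda_S$ are at least $3$. Let $A_S=\prod_v\Z^{l_v}/\Z\le G_S$. Then
\[
H_{2n-2}(\NN/A_S;\Q)\cong H_{2n-2}(\NN(S)/A_S;\Q)\ne0,
\]
and the inversion at $v$ acts on this group by $(-1)^{l_v-1}$.
\end{lemma}

\begin{proof}
An element of $\Z^l/\Z$ preserves an annular piece exactly when it shifts all legs of each row equally. If $J\subset\{1,\dots,l\}$ indexes one row, this says that the element is a multiple of the indicator vector $1_J$. The $2^{l-1}-1$ partitions of $\{1,\dots,l\}$ into two nonempty sets give distinct direct summands $\Z1_J$ of $\Z^l/\Z$. By Corollary~\ref{C:drawn} and (G), a subgroup of $A_S$ is virtually geometric if and only if its projection to each factor lies in one of these summands.

Let $Z_l$ be the union of the mapping cylinders of the projections
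\[
\R^l/\R\to\R^l/(\R+\R1_J),
\]
glued along their common source. Then $\prod_vZ_{l_v}$ is a classifying space for this family of subgroups of $A_S$. By Theorem~\ref{T:fixed}, so are $\NN$ and $\NN(S)$. The three spaces are therefore $A_S$-homotopy equivalent. By uniqueness up to homotopy, the equivalences respect the inversions.

The quotient of $Z_l$ by $\Z^l/\Z$ is a torus $T^{l-1}$ with $2^{l-1}-1$ copies of $D^2\times T^{l-2}$ attached along their boundaries. Its homology in the top degree $l$ has dimension $2^{l-1}-2$, and the inversion acts on it as on $H_{l-1}(T^{l-1})$. Since $\sum l_v=2n-2$, the K\"unneth formula finishes the proof.
\end{proof}

\begin{proposition}\label{P:E2}
For each $n\ge3$ there is a $\Q[G]$-module with $E^2_{2n-2,0}\ne0$. For the trivial module $\Q$, we have $\dim E^2_{2n-2,0}\ge n^{n/3-o(n)}$.
\end{proposition}

\begin{proof}
For the first statement, let $\Lambda_S$ have one vertex, with group $\Z$, and $n-1$ loops. Take $M=\Q[G/A_S]$. Then $E^2_{p,0}=H_p(\NN/A_S;\Q)$, and Lemma~\ref{L:tori} applies.

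For the second, recall that there are $m^{m+o(m)}$ isomorphism classes of $3$-connected simple cubic graphs with $2m$ vertices and no nontrivial automorphism~\cite{Bol,Wor}. Choose $l\in\{3,5,7\}$ with $2l\equiv n-1\pmod 3$. Take $l$ pairwise nonisomorphic graphs of this kind, with $2m_1,\dots,2m_l$ vertices, where $3\sum m_i+2l=n-1$. Subdivide one edge of each, and call the results \emph{blocks}. Join the $l$ new vertices to one central vertex. The resulting graph $\Lambda$ has $n-1$ edges, odd valences and no nontrivial automorphism. Keeping all blocks but one fixed, we obtain $n^{n/3-o(n)}$ such graphs.

Placing $\Z$ at every vertex of $\Lambda$ gives a system $S$ in $F_n$. The group $G_S$ is generated by $A_S$ and the inversions. So $H_{2n-2}(\NN(S)/G_S;\Q)\ne0$ by Lemma~\ref{L:tori}. Equivalently, the coinvariant complex $C(S)_{G_S}$ has a nonzero cycle in its top degree $2n-2$.

The elements of $\PP(S)$ with $r=2n-2$ are the marked graphs $\Gamma\supset S$ with all valences at least $4$. In such a graph, each trivalent vertex of $\Lambda$ becomes a single vertex with a loop, and the central vertex becomes a subgraph of rank one. So the blocks, with their loops, are the components of rank at least $2$ that remain when the separating edges of $\Gamma$ are deleted. The system $S$ consists of the edges that meet a block and are not loops. Thus $\Gamma$ determines $S$.

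It follows that $C(S)_{G_S}\to C_G$ is injective in degree $2n-2$, and that nonisomorphic graphs $\Lambda$ give different summands. There are no chains in degree $2n-1$, so our cycles are linearly independent in $H_{2n-2}(C_G)=E^2_{2n-2,0}$.
\end{proof}

\section{Analysis of $E^\infty$}

With coefficients in a $\Q[G]$-module, the homology of $G$ vanishes above degree $2n-3$~\cite{CV}. So the column $p=2n-2$ cannot survive. We show that the next one can.

\begin{proposition}\label{P:Einf}
For each $n\ge3$ there is a $\Q[G]$-module with $E^\infty_{2n-3,0}\ne0$.
\end{proposition}

\begin{proof}
Let $\Lambda_S$ have one vertex, with group $F_v=\langle a,b\rangle$, and $n-2$ loops, so that $l=2n-4$. Put $w=[a,b]$. Choose $\phi\in\Aut(F_v)$ that fixes $w$ and acts on homology by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\lambda>1$ be an eigenvalue of this matrix. The group $\Pi=F_v\rtimes\langle\phi\rangle\le\Aut(F_v)$ is the figure-eight knot group, a torsion-free Kleinian group. So its virtually abelian subgroups are abelian, as are the normalizers of its nontrivial cyclic subgroups.

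Let $R\le G_S$ consist of the tuples with $\phi_1\in\Pi$ and $\phi_i\in\langle\phi,w\rangle$ for $i\ge2$. Then $R\cong\Pi\times Z$, where $Z\cong\Z^{2n-5}$ is the subgroup with $\phi_1=1$. Let $M_0=\Q(\lambda)$, where $F_v\times Z$ acts trivially and $\phi$ acts by $\lambda$. Since $\lambda^{-1}$ is also an eigenvalue, $H_2(\Pi;M_0)\ne0$. Hence $H_{2n-3}(R;M_0)\ne0$. Let $M$ be the $G$-module induced from $M_0$. By Shapiro's lemma, its spectral sequence is that of the action of $R$ on $\NN$ with coefficients $M_0$. We subdivide $\NN$ barycentrically.

We claim that a virtually geometric subgroup $H\le R$ is abelian and meets $Z$ trivially. By Corollary~\ref{C:drawn}, a finite index subgroup $H'$ preserves an oriented piece at $v$. This piece is a one-holed torus or a pair of pants. For an element of $H'$, the lift fixing $e_i$ fixes the row of $e_i$ pointwise, and so fixes a generator $b_i$ of the stabilizer of that row. In particular $\phi_1$ centralizes $b_1$.

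Suppose that $\phi_1=1$, so that each $\phi_i$ is conjugation by a power of $w$. For the torus, the row of $e_1$ contains an $F_v$-translate of every $e_i$, so every $\phi_i=1$. For the pants, $b_i$ is primitive and commutes with no nontrivial power of $w$, so again $\phi_i=1$. Thus $H'\cap Z=1$, and $H\cap Z=1$ because $Z$ is torsion-free. So $H$ embeds in $\Pi$ as a virtually abelian subgroup, which proves the claim.

Now consider a cell stabilizer $R_e$. If it acts nontrivially on $M_0$, then $H_*(R_e;M_0)=0$, because it is abelian. Otherwise it embeds in $F_v$, and is trivial or infinite cyclic. So only the rows $q=0,1$ are nonzero.

For a maximal cyclic subgroup $K$ of $F_v\times Z$, let $X_K$ be the union of the fixed sets of the nontrivial subgroups of $K$. These subcomplexes are pairwise disjoint. By Theorem~\ref{T:fixed}, each nonempty one is a directed union of contractible complexes, and so is contractible. Its stabilizer is the normalizer $N$ of $K$, which has the form $B\times Z$ with $B\le\Pi$ abelian. The row $q=1$ is the direct sum, over conjugacy classes of $K$, of the rows $q=1$ for the actions of $N$ on $X_K$.

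For a cell of $X_K$ there is a natural isomorphism
\[
H_1(R_e;M_0)\cong H_0(R_e;M_0)\otimes H_1(K;\Q).
\]
So the two rows for $(N,X_K)$ are isomorphic complexes. If $p$ is the largest index with $E^2_{p,1}\ne0$ for this action, then $E^2_{p+2,0}=0$, and hence $H_{p+1}(N;M_0)\ne0$. The abelian group $N$ must then act trivially on $M_0$. So $B\le F_v$ and $N\cong\Z^{2n-4}$, giving $p\le2n-5$.

Therefore $E^2_{2n-4,1}=0$ for the action of $R$, and $E^\infty_{2n-3,0}=H_{2n-3}(R;M_0)\ne0$.
\end{proof}

Horak used $d^1$ to bound the image of the stable homology of mapping class groups in $E^\infty$. It is now known that $H_k(G;\Q)=0$ for $k>0$ and $n\ge2k+4$~\cite{Gal,HV}. Our last result shows that differentials of bounded length cannot account for this vanishing. It completes part (4) of the main theorem.

\begin{proposition}\label{P:diff}
Let $M=\Q$, $j\ge1$ and $n\ge12j+4$. Then the differential $d^{4j+1}:E^{4j+1}_{4j+1,0}\to E^{4j+1}_{0,4j}$ is nonzero.
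\end{proposition}

\begin{proof}
We use the dual spectral sequence in rational cohomology. Let $W$ be the $4j$-skeleton of $\NN$. It suffices to find a class in $H^{4j}_G(W)$ that is nonzero on some vertex stabilizer. Its image in $E_1^{0,4j}$ then survives to $E_{4j+1}$. Since $H^{4j}(G;\Q)=0$, it must support the last possible differential, $d_{4j+1}$.

Let $u\in F$ represent a boundary curve of some marked surface, and let $G_u$ be the stabilizer of its conjugacy class. The stabilizer $\widetilde G_u$ of $u$ in $\Aut(F)$ is a central extension of $G_u$ by $\langle u\rangle$. Let $e_u\in H^2(G_u;\Q)$ be its class. Let $\NN_u^+$ and $\NN_u^-$ be the full subcomplexes on the surfaces in which $u$ is, respectively is not, peripheral. Call a simplex \emph{mixed} if it meets both. Let $D\subset\NN$ be the set of points whose barycentric coordinates in $\NN_u^+$ sum to $1/2$. It has one cell, of dimension $\dim\sigma-1$, for each mixed simplex $\sigma$.

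If $\sigma$ is mixed, then $u$ is hyperbolic in $T_{S(\sigma)}$. For otherwise it would be a boundary component without legs of a piece of $x(\sigma)$, and hence peripheral in all of $\sigma$. The preimage of $G_u\cap G_\sigma$ in $\widetilde G_u$ acts by translations on the axis of $u$. This gives a homomorphism $t_\sigma$ from that preimage to $\Q$, normalized by $t_\sigma(u)=1$. If $\tau\subset\sigma$ are both mixed, then $S(\sigma)\subset\A(\tau)$, so $S(\sigma)\cup S(\tau)$ is a system. Computing in its tree shows that $t_\sigma=t_\tau$ where both are defined.

Thus the extension splits rationally, and compatibly, over the vertex and edge stabilizers of the barycentric subdivision of $D$. So $e_u$ vanishes in the equivariant cohomology of the $1$-skeleton of that subdivision. Its image in $H^2_{G_u}(D)$ is therefore pulled back from $D/G_u$. Since $\dim(W\cap D)<4j$, the class $e_u^{2j}$ vanishes in $H^{4j}_{G_u}(W\cap D)$. Take this class on the side of $D$ containing $\NN_u^+$, and extend it by zero. We obtain
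\[
z_u\in H^{4j}_{G_u}(W,W\cap\NN_u^-)
\]
restricting to $e_u^{2j}$ at the vertices of $\NN_u^+$.

A simplex meets $\NN_u^+$ for only finitely many conjugacy classes $u$. So there is a $G$-equivariant chain map
\[
C_*(W)\to\bigoplus_uC_*(W,W\cap\NN_u^-).
\]
Choose $z_u$ for one $u$ in each $G$-orbit. By Shapiro's lemma, these choices pull back to a class $z\in H^{4j}_G(W)$. On the pure mapping class group of a vertex $\Sigma$, the class $z$ restricts to the sum of $e_u^{2j}$ over the oriented boundary curves of $\Sigma$. This sum is $2\sum_i\psi_i^{2j}$, where $\psi_i$ is the Euler class at the $i$th puncture.

Take $\Sigma$ of genus $g=\lfloor n/2\rfloor\ge6j+2$. The classes $\psi_i$ satisfy no polynomial relation in degrees at most $(2g-2)/3$~\cite{Loo,Bols}. This range includes $4j$, so the restriction is nonzero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bols} S.~K. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. \textbf{270} (2012).

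\bibitem{Bol} B. Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. \textbf{26} (1982).

\bibitem{BL} K.~S. Booth and G.~S. Lueker, \emph{Testing for the consecutive ones property, interval graphs, and graph planarity using PQ-tree algorithms}, J. Comput. System Sci. \textbf{13} (1976).

\bibitem{Bro} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

\bibitem{CHKV} J. Conant, A. Hatcher, M. Kassabov and K. Vogtmann, \emph{Assembling homology classes in automorphism groups of free groups}, Comment. Math. Helv. \textbf{91} (2016).

\bibitem{CV} M. Culler and K. Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. \textbf{84} (1986).

\bibitem{DP} S.~L. Devadoss and S. Petti, \emph{A space of phylogenetic networks}, arXiv:1607.06978.

\bibitem{DD} W. Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge Univ. Press, 1989.

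\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Gal} S. Galatius, \emph{Stable homology of automorphism groups of free groups}, Ann. of Math. \textbf{173} (2011).

\bibitem{GHS} Y. Guerch, S. Hughes and L.~J. S\'anchez Salda\~na, \emph{Centralisers and the virtually cyclic dimension of $\mathrm{Out}(F_N)$}, arXiv:2308.01590.

\bibitem{GL} V. Guirardel and G. Levitt, \emph{McCool groups of toral relatively hyperbolic groups and stabilizers of automorphisms}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{Hat} A. Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995).

\bibitem{HV} A. Hatcher and K. Vogtmann, \emph{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. \textbf{4} (2004); erratum, with N. Wahl, \textbf{6} (2006).

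\bibitem{HOP} S. Hensel, D. Osajda and P. Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. \textbf{18} (2014).

\bibitem{Hor} M. Horak, \emph{A spectral sequence determining the homology of $\out$ in terms of its mapping class subgroups}, Pacific J. Math. \textbf{227} (2006), 65--93; preprint version, \emph{Mapping class subgroups of $\out$}, arXiv:math/0310328.

\bibitem{Kro} B. Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure theorem}, Groups Complex. Cryptol. \textbf{2} (2010).

\bibitem{KV} S. Krsti\'c and K. Vogtmann, \emph{Equivariant outer space and automorphisms of free-by-finite groups}, Comment. Math. Helv. \textbf{68} (1993).

\bibitem{Lev} G. Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata \textbf{114} (2005).

\bibitem{Loo} E. Looijenga, \emph{Stable cohomology of the mapping class group with symplectic coefficients and of the universal Abel--Jacobi map}, J. Algebraic Geom. \textbf{5} (1996).

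\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. \textbf{8} (2012).

\bibitem{MW} I. Madsen and M. Weiss, \emph{The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. \textbf{165} (2007).

\bibitem{Qui} D. Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978).

\bibitem{Vog} K. Vogtmann, \emph{Local structure of some $\out$-complexes}, Proc. Edinburgh Math. Soc. \textbf{33} (1990).

\bibitem{WW} M.~L. Wachs and J.~W. Walker, \emph{On geometric semilattices}, Order \textbf{2} (1986).

\bibitem{Wor} N.~C. Wormald, \emph{The asymptotic connectivity of labelled regular graphs}, J. Combin. Theory Ser. B \textbf{31} (1981).

\end{thebibliography}

\end{document}
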